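\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\lin}{\mathrm{lin}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[lemma]{Remark}

\title{An elementary proof of Vishik's nonuniqueness Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Vishik's nonuniqueness Theorem for the forced 2D Euler equation by solving a linear ODE. For a vortex whose angular velocity has two equal jumps, the eigenvalue problem in self-similar coordinates can be integrated by hand, and it has an explicit unstable eigenvalue. By Hurwitz's Theorem the instability survives mollification, and Golovkin's trick turns it into two solutions. No operator theory or nonlinear estimate is involved. A single force works in $L^1\cap L^p$ for every finite $p$, globally in time.
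\end{abstract}

\maketitle

\section{Introduction}

This note concerns the forced Euler equation for a planar fluid initially at rest,
\begin{equation}\label{eq:Euler}
\partial_t\omega+v\cdot\nabla\omega=f
\quad\text{in }(0,\infty)\times\R^2,
\qquad
\omega|_{t=0}=0.
\end{equation}
Vorticity and velocity are related by the Biot-Savart law
\begin{equation}\label{eq:BS}
v=\nabla^\perp\Delta^{-1}\omega=K*\omega,
\qquad
K(x)=\frac{x^\perp}{2\pi|x|^2},
\qquad
x^\perp=(-x_2,x_1).
\end{equation}
Solutions are understood in the usual weak sense: for all $\varphi\in C_c^\infty([0,\infty)\times\R^2)$,
\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int_{\R^2}\big(\omega\,\partial_t\varphi+\omega v\cdot\nabla\varphi+f\varphi\big)\dif x\dif t=0.
\end{equation}
We give a short, self-contained proof of the theorem of Vishik \cite{V1,V2}, in the form stated by Castro, Faraco, Mengual and Solera \cite[Theorem 1.1]{CFMS}.

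\begin{thm}\label{thm:Vishik}
There exist a force $f$ and two different solutions $\omega_+,\omega_-$ of \eqref{eq:Euler} such that, for every $2<p<\infty$,
$$
f\in L_t^1(L^1\cap L^p),
\qquad
g\in L_t^1L^2,
\qquad
\omega_\pm\in L_t^\infty(L^1\cap L^p),
\qquad
v_\pm\in L_t^\infty L^2.
$$
Here $g=\nabla^\perp\Delta^{-1}f$, $v_\pm=\nabla^\perp\Delta^{-1}\omega_\pm$, and the time interval is $(0,\infty)$.
\end{thm}

This is slightly more than \cite[Theorem 1.1]{CFMS}, where the force depends on $p$. The same formulas also produce uncountably many solutions (Remark \ref{rem:many}).

The heart of the matter is to find a vortex that is linearly unstable in self-similar coordinates. These coordinates add a drift $X\cdot\nabla$ to the linearized Euler equation. The proofs in \cite{V1,V2,ABCDGJK,CFMS,DM} all treat the drift as a small perturbation. Since it raises the order of the equation, this perturbation is singular, and it calls for spectral theory or resolvent estimates.

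Our observation is that the problem is easier if the drift is kept as the main term. On each angular mode the eigenvalue problem is then a third order ODE with leading coefficient one, so there is no critical layer. In suitable unknowns, its coefficients involve the angular velocity of the vortex but none of its derivatives. We may therefore take the angular velocity to be a step function, for which an unstable eigenvalue is found in a few lines. Smoothing the steps is a small perturbation of the coefficients in $L^1$. Besides calculus, the proof uses only Picard iteration, Gr\"onwall's inequality, and the theorems of Hurwitz and Liouville.

\subsection{Brief background}

For $p=\infty$ uniqueness holds by the work of Yudovich \cite{Y}. The idea of deriving nonuniqueness from a self-similar instability is due to Jia and \v{S}ver\'ak \cite{JS}. Vishik carried it out in three stages: he constructed an unstable vortex, transferred the instability to self-similar coordinates, and controlled the nonlinear terms. A detailed account is the monograph \cite{ABCDGJK}.

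Two later proofs are the closest to ours, and we borrow from both. Castro, Faraco, Mengual and Solera \cite{CFMS} shortened the first stage by starting from a piecewise constant vorticity, which they smooth by a fixed point argument. Their other two stages rely on Fredholm and semigroup theory and on energy estimates. The plan of computing with a step profile and regularizing afterwards is taken from their paper. Dolce and Mescolini \cite{DM} eliminated the third stage by reviving a trick of Golovkin \cite{G}, and we use this trick exactly as they do. They obtain the eigenfunction from a neutral mode, through an inner-outer splitting and a resolvent expansion for small drift. In both papers the ODE structure of the self-similar problem serves to study the regularity of an eigenfunction that has already been found. What is new here is its use for existence, through the system \eqref{eq:system} and the exact solution in Proposition \ref{prop:step}.

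Our ODE devices are classical. Step profiles are a staple of hydrodynamic stability \cite{DR}, the function \eqref{eq:E} is an Evans function, and the unknowns in \eqref{eq:Y} are quasi-derivatives, as used for Sturm-Liouville operators with singular potentials \cite{SS}.

Nonuniqueness without force is the subject of recent preprints by Choi \cite{Ch}, by Hou, Qin, Song and Zhang \cite{HQSZ}, and by Coiculescu \cite{Co}. They treat this harder problem by much longer arguments, based on cascades through infinitely many scales. We make no use of them.

\subsection{Organization of the paper}
Section \ref{sec:sketch} reduces Theorem \ref{thm:Vishik} to a linear statement, Theorem \ref{thm:linear}. The explicit eigenvalue is computed in Section \ref{sec:vortex}, the vortex is smoothed in Section \ref{sec:reg}, and Theorem \ref{thm:linear} is deduced in Section \ref{sec:ss}.

\section{Scheme of the proof}\label{sec:sketch}

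The argument has a linear step and an algebraic step. Here we state the first, carry out the second, and combine them.

\subsection*{Step 1.~Self-similar instability}
Capital letters denote functions of the self-similar variable $X\in\R^2$. A \emph{vortex} is a real, radial vorticity.

\begin{thm}\label{thm:linear}
There exist a smooth vortex $\bar\Omega$, a function $0\neq W\in C^1(\R^2;\C)$, and $\lambda\in\C$ with $\Re\lambda>1$, such that
\begin{equation}\label{eq:eigen}
\lambda W-X\cdot\nabla W+\bar V\cdot\nabla W+V\cdot\nabla\bar\Omega=0,
\end{equation}
where $\bar V=K*\bar\Omega$ and $V=K*W$. Both $\bar\Omega$ and $W$ have zero mean and vanish for $|X|\geq2$.
\end{thm}

To prove it, we attach to each vortex an entire function of $\lambda$ whose zeros in $\{\Re\lambda>1\}$ are eigenvalues. We exhibit such a zero for a vortex made of a disk and an annulus, each in rigid rotation (Proposition \ref{prop:step}). Then we show that a zero persists after mollification (Proposition \ref{prop:reg}).

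\subsection*{Step 2.~Golovkin's trick}
Let $0<\ell(t)\leq1$ be any smooth length scale. Put $m=\dot\ell/\ell$ and $X=x/\ell(t)$, and define
$$
\bar\omega(t,x)=m\,\bar\Omega(X),
\qquad
\omega^{\lin}(t,x)=\Re\big(\ell^{\lambda}W(X)\big).
$$
By \eqref{eq:BS}, the velocities are $\bar v=m\ell\,\bar V(X)$ and $v^{\lin}=\Re(\ell^{\lambda+1}V(X))$. Since $\partial_tX=-mX$, equation \eqref{eq:eigen} gives
$$
\partial_t\omega^{\lin}+\bar v\cdot\nabla\omega^{\lin}+v^{\lin}\cdot\nabla\bar\omega
=m\,\Re\Big(\ell^\lambda\big(\lambda W-X\cdot\nabla W+\bar V\cdot\nabla W+V\cdot\nabla\bar\Omega\big)\Big)=0.
$$
Moreover, $\bar v\cdot\nabla\bar\omega=0$ because $\bar\omega$ is radial. As in \cite{G,DM}, we set
\begin{equation}\label{eq:Golovkin}
\omega_\pm=\bar\omega\pm\omega^{\lin},
\qquad
f=\partial_t\bar\omega+v^{\lin}\cdot\nabla\omega^{\lin}.
\end{equation}
When $\omega_\pm$ is inserted in the Euler equation, the terms that carry the sign $\pm$ add up to zero, as we have just seen. Hence, for both signs and in the classical sense,
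\begin{equation}\label{eq:classical}
\partial_t\omega_\pm+v_\pm\cdot\nabla\omega_\pm=f.
\end{equation}

\subsection*{Proof of Theorem \ref{thm:Vishik}}
Written out, the force is
$$
f=\dot m\,\bar\Omega-m^2X\cdot\nabla\bar\Omega+\Re(\ell^\lambda V)\cdot\Re(\ell^\lambda\nabla W).
$$
Let $h$ be any of the three functions $\omega_+(t),\omega_-(t),f(t)$. It vanishes for $|x|\geq2\ell$ and, since $|\ell^\lambda|\leq1$, it satisfies
$$
|h|\leq CN,
\qquad\text{where}\quad
N=1+m^2+|\dot m|.
$$
It also has zero mean. For $f$, this is because $\int\bar\omega\dif x=0$ at all times and $v^{\lin}\cdot\nabla\omega^{\lin}=\mathrm{div}(v^{\lin}\omega^{\lin})$. It follows that
$$
|K*h(x)|\leq\frac{CN\ell}{(1+|x|/\ell)^{2}}.
$$
Indeed, for $|x|\leq4\ell$ we integrate $|K|$ over a disk of radius $6\ell$. For $|x|\geq4\ell$ the zero mean lets us replace $K(x-y)$ by $K(x-y)-K(x)=O(\ell|x|^{-2})$. Therefore,
\begin{equation}\label{eq:norms}
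\|h\|_{L^p}\leq CN\ell^{2/p}\quad(1\leq p<\infty),
\qquad
\|K*h\|_{L^2}\leq CN\ell^2.
\end{equation}
Now we choose
$$
\ell(t)=e^{-t-1/t},
\qquad\text{so that}\qquad
m=t^{-2}-1,
\qquad
N\leq C(1+t^{-4}).
$$
The right hand sides in \eqref{eq:norms} are then bounded and integrable on $(0,\infty)$, which gives the four integrability claims. They also tend to zero as $t\to0$. We multiply \eqref{eq:classical} by $\varphi$, integrate by parts over $\{t>\delta\}$, and let $\delta\to0$. Since $\|\omega_\pm(\delta)\|_{L^1}\to0$ and $\omega_\pm,v_\pm\in L_t^\infty L^2$, we obtain \eqref{eq:weak}.

Finally, $\omega_+-\omega_-=2\omega^{\lin}$ is not zero at any $t>0$. To see this, note that the function $W$ constructed below has the form $w(|X|)e^{2i\theta}$ with $w\neq0$, and so no nonzero multiple of it has vanishing real part. \qed

\begin{Rem}\label{rem:many}
Another choice of $\ell$ gives uncountably many solutions. For $k\geq1$ and $t$ in the interval $I_k=(2^{-k},2^{1-k})$, put
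$$
d=(2^kt-1)(2-2^kt),\qquad \ell=e^{-k^2-1/d},
$$
and let $\omega_\pm=f=0$ at all other times. On $I_k$ we have $N\leq C4^kd^{-4}$. Thus $N\ell^{2/p}$ is at most $C_p4^ke^{-2k^2/p}$, and it tends to zero at both ends of $I_k$. By \eqref{eq:norms} the fluid is at rest at every time $2^{-k}$, so the sign in \eqref{eq:Golovkin} can be chosen independently on each $I_k$. All these solutions have the same force and lie in the classes of Theorem \ref{thm:Vishik}.
\end{Rem}

\begin{Rem}
As in \cite{DM}, the force \eqref{eq:Golovkin} depends on the eigenfunction. The nonlinear analysis in \cite{V1,V2,ABCDGJK,CFMS} shows that the radial force $\partial_t\bar\omega$ of their vortices already leads to nonuniqueness. That refinement is not part of Theorem \ref{thm:Vishik}, and we do not reprove it.
\end{Rem}

\section{Piecewise rigid unstable vortex}\label{sec:vortex}

We first turn \eqref{eq:eigen} into an ODE. Write $X=Re^{i\theta}$ and $s=\log R$, and let primes denote derivatives in $s$. By a \emph{profile} we mean a bounded measurable function $\beta:\R\to\R$ that is constant for $s\leq-\frac12$ and zero for $s\geq\frac12$. A smooth profile defines a smooth vortex by
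\begin{equation}\label{eq:vortex}
\bar V=\tfrac12\beta(s)X^\perp,
\qquad
\bar\Omega=\mathrm{curl}\,\bar V=\beta+\tfrac12\beta'.
\end{equation}
We describe the eigenfunction through its stream function,
\begin{equation}\label{eq:stream}
\Psi=R^{-2}u(s)e^{2i\theta},
\qquad
V=\nabla^\perp\Psi,
\qquad
W=\Delta\Psi,
\end{equation}
and we abbreviate
$$
\sigma(s)=\lambda+4+i\beta(s).
$$

\begin{lemma}\label{lemma:system}
Let $\beta$ be a smooth profile, and let $(u,A,B)$ solve
\begin{equation}\label{eq:system}
u'=\sigma u-\tfrac12(A+3B),
\qquad
A'=\sigma'u,
\qquad
B'=4B+\sigma'u.
\end{equation}
Then the functions in \eqref{eq:vortex} and \eqref{eq:stream} satisfy \eqref{eq:eigen} for $X\neq0$.
\end{lemma}

\begin{proof}
From $\Delta=R^{-2}(\partial_s^2+\partial_\theta^2)$ we get $W=R^{-4}qe^{2i\theta}$ with $q=u''-4u'$. Furthermore, $X\cdot\nabla=\partial_s$, $\bar V\cdot\nabla=\frac12\beta\partial_\theta$, and
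$$
V\cdot\nabla\bar\Omega
=-R^{-2}\,\partial_\theta\Psi\,\partial_s\bar\Omega
=-R^{-4}(\sigma''+2\sigma')u\,e^{2i\theta}.
$$
Hence \eqref{eq:eigen} is the self-similar Rayleigh equation
\begin{equation}\label{eq:Rayleigh}
q'=\sigma q-(\sigma''+2\sigma')u.
\end{equation}
Differentiating the first equation in \eqref{eq:system} and inserting the other two, we find
$$
u''=\sigma u'-\sigma'u-6B.
$$
Applying $\partial_s-4$ to this identity gives
$$
q'=(\sigma u''-\sigma''u)-4(\sigma u'-\sigma'u)-6\sigma'u,
$$
which is \eqref{eq:Rayleigh}.
\end{proof}

\subsection{Shooting from infinity}
The derivative $\sigma'$ can be absorbed into the unknowns, because the last two equations in \eqref{eq:system} say that $(A-\sigma u)'=-\sigma u'$ and $(B-\sigma u)'=4B-\sigma u'$. Thus, on any interval where $\beta$ is smooth, \eqref{eq:system} is equivalent to
\begin{equation}\label{eq:Y}
Y'=M(\sigma)Y,
\qquad
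Y=\begin{pmatrix}u\\ A-\sigma u\\ B-\sigma u\end{pmatrix},
\qquad
M(\sigma)=\frac12\begin{pmatrix}
-2\sigma&-1&-3\\
2\sigma^2&\sigma&3\sigma\\
2\sigma^2+8\sigma&\sigma&3\sigma+8
\end{pmatrix}.
\end{equation}
All we shall use about $M$ is that it is a polynomial in $\sigma$. In particular, \eqref{eq:Y} makes sense for every profile, smooth or not.

Given a profile $\beta$ and $\lambda\in\C$, let $Y$ be the unique locally Lipschitz solution of \eqref{eq:Y} on $\R$ with $Y(1)=(1,\lambda+4,-\lambda-4)$, and define $(u,A,B)$ from $Y$. For $s\geq\frac12$ we have $\sigma=\lambda+4$, and this is the constant solution
\begin{equation}\label{eq:outer}
(u,A,B)=(1,2\sigma,0)
\end{equation}
of \eqref{eq:system}. It describes a decaying irrotational flow outside the vortex. We set
\begin{equation}\label{eq:E}
E_\beta(\lambda)=A(-1)=Y_2(-1)+\sigma(-1)Y_1(-1).
\end{equation}
The Picard iterates for $Y$ are polynomials in $\lambda$ and converge locally uniformly in $(s,\lambda)$, so $E_\beta$ is entire. We will see in Section \ref{sec:ss} that $E_\beta(\lambda)=0$ is the condition that makes $\Psi$ regular at the origin.

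\subsection{Ansatz}
For $\kappa>0$, consider the profile with two equal jumps
$$
\beta^0(s)=
\begin{cases}
2\kappa,& s<-\frac14,\\
\kappa,& -\frac14\leq s<0,\\
0,& s\geq0.
\end{cases}
$$

\begin{prop}\label{prop:step}
In terms of $z=\lambda+4+i\kappa$, we have
\begin{equation}\label{eq:dispersion}
E_{\beta^0}(\lambda)=2z-\kappa^2J(z),
\qquad
J(z)=\frac12\int_{-1/4}^0e^{-z(s+1/4)}(3e^{4s}-1)\dif s.
\end{equation}
Moreover, $J(6)>0$. For $\kappa=\sqrt{12/J(6)}$, the function $E_{\beta^0}$ vanishes at $\lambda=2-i\kappa$ and is not identically zero.
\end{prop}

\begin{proof}
From right to left, $\sigma$ takes the values $z-i\kappa$, $z$ and $z+i\kappa$. Since $Y$ is continuous, crossing either jump leftwards leaves $u$ unchanged and adds $i\kappa u$ to both $A$ and $B$. Away from the jumps, $A'=0$ and $B'=4B$.

For $s>0$ we have $(u,A,B)=(1,2z-2i\kappa,0)$, as in \eqref{eq:outer}. Therefore, on $(-\frac14,0)$,
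$$
A=2z-i\kappa,
\qquad
B=i\kappa e^{4s},
\qquad
u'=z(u-1)-\tfrac{i\kappa}{2}(3e^{4s}-1).
$$
Integrating the last equation from $u(0)=1$ yields $u(-\frac14)=1+i\kappa J(z)$. After the second jump,
$$
A=2z-i\kappa+i\kappa\big(1+i\kappa J(z)\big)=2z-\kappa^2J(z),
$$
which proves \eqref{eq:dispersion}.

For $s\geq-\frac14$ we have $3e^{4s}\geq3/e>1$, so $J$ is positive on the real axis. With our choice of $\kappa$, the function $2z-\kappa^2J(z)$ vanishes at $z=6$ and is negative at $z=0$.
\end{proof}

\section{Regularization}\label{sec:reg}

Fix $\kappa$ as in Proposition \ref{prop:step}. For $0<\varepsilon<\frac14$, let $\beta^\varepsilon$ be the convolution of $\beta^0$ with a nonnegative mollifier supported in $(-\varepsilon,\varepsilon)$. This is a smooth profile, with
$$
0\leq\beta^\varepsilon\leq2\kappa,
\qquad
\beta^\varepsilon(-1)=2\kappa,
\qquad
\|\beta^\varepsilon-\beta^0\|_{L^1}\leq4\kappa\varepsilon.
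$$

\begin{prop}\label{prop:reg}
If $\varepsilon>0$ is small enough, then $E_{\beta^\varepsilon}$ has a zero with $\Re\lambda>1$.
\end{prop}

\begin{proof}
Let $\sigma^\varepsilon$ and $Y^\varepsilon$ correspond to $\beta^\varepsilon$, for $0\leq\varepsilon<\frac14$, and let $\lambda$ range over a compact set. The matrices $M(\sigma^\varepsilon)$ are uniformly bounded, $|M(\sigma^\varepsilon)-M(\sigma^0)|\leq C|\beta^\varepsilon-\beta^0|$, and $|Y^0|\leq C$ on $[-1,1]$. Since $Y^\varepsilon(1)=Y^0(1)$, integrating \eqref{eq:Y} gives
$$
|Y^\varepsilon(s)-Y^0(s)|\leq C\varepsilon+C\int_s^1|Y^\varepsilon-Y^0|,
\qquad -1\leq s\leq1.
$$
By Gr\"onwall's inequality, $|Y^\varepsilon(-1)-Y^0(-1)|\leq C\varepsilon$. Thus the entire functions $E_{\beta^\varepsilon}$ converge locally uniformly to $E_{\beta^0}$. The limit vanishes at $2-i\kappa$ but not identically. By Hurwitz's Theorem, $E_{\beta^\varepsilon}$ has a zero in the disk $|\lambda-(2-i\kappa)|<1$ for all small $\varepsilon$.
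\end{proof}

\section{Self-similar instability}\label{sec:ss}

It remains to check the behavior of the eigenfunction at the origin and at infinity.

\subsection*{Proof of Theorem \ref{thm:linear}}
Proposition \ref{prop:reg} provides a smooth profile $\beta$ and a number $\lambda$ with $\Re\lambda>1$ and $E_\beta(\lambda)=0$. Let $(u,A,B)$ be the corresponding solution of \eqref{eq:system}, and define $\bar V,\bar\Omega,\Psi,V,W$ by \eqref{eq:vortex} and \eqref{eq:stream}. These functions are smooth for $X\neq0$, and $W$ has the form $w(R)e^{2i\theta}$.

For $s\geq\frac12$ we have $\beta=0$ and $u=1$. Hence $\bar V$, $\bar\Omega$ and $W$ vanish for $R\geq2$, and $V=O(R^{-3})$ at infinity.

For $s\leq-\frac12$, the coefficient $\sigma$ is a constant with $\Re\sigma>5$. There $A=E_\beta(\lambda)=0$ and $B$ is a multiple of $e^{4s}$, so the first equation in \eqref{eq:system} gives $u=c_1e^{4s}+c_2e^{\sigma s}$. Near the origin, therefore,
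$$
\Psi=c_1(X_1+iX_2)^2+c_2R^{\sigma-2}e^{2i\theta}.
$$
The derivatives of order $j\leq3$ of the last term are $O(R^{\Re\sigma-2-j})$, and so they tend to zero as $R\to0$. Thus $\Psi\in C^3(\R^2)$ and $W\in C^1(\R^2)$. By Lemma \ref{lemma:system} and continuity, \eqref{eq:eigen} holds on all of $\R^2$.

The fields $\bar V-K*\bar\Omega$ and $V-K*W$ have zero divergence and zero curl, and they tend to zero at infinity. By Liouville's Theorem they vanish. In particular $W\neq0$, since $V=\nabla^\perp(R^{-2}e^{2i\theta})\neq0$ for $R\geq2$. Finally, $W$ has zero mean because of the factor $e^{2i\theta}$, and $\bar\Omega$ has zero mean because it is the curl of a compactly supported field. \qed

\begin{Rem}
Given an integer $k\geq1$, we may place the zero in Proposition \ref{prop:step} at $z=k+5$ by taking $\kappa^2=2(k+5)/J(k+5)$. The same proof then gives $\Re\lambda>k$ and $W\in C^k_c$. For positive times, the solutions in Theorem \ref{thm:Vishik} are then of class $C^k$, and the force is of class $C^{k-1}$.
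\end{Rem}

\begin{thebibliography}{99}

\bibitem{ABCDGJK}
D.~Albritton, E.~Bru\'e, M.~Colombo, C.~De~Lellis, V.~Giri, M.~Janisch, and H.~Kwon.
\emph{Instability and non-uniqueness for the 2D Euler equations, after M.~Vishik}.
Annals of Mathematics Studies 219, Princeton University Press, 2024.

\bibitem{CFMS}
\'A.~Castro, D.~Faraco, F.~Mengual, and M.~Solera.
A proof of Vishik's nonuniqueness Theorem for the forced 2D Euler equation.
arXiv:2404.15995, 2024.

\bibitem{Ch}
H.~Choi.
Nonuniqueness of solutions to 2D incompressible Euler equations with unbounded vorticity.
arXiv:2610.37653, 2026.

\bibitem{Co}
M.~P. Coiculescu.
Non-uniqueness of weak solutions to the unforced two-dimensional Euler equations with vorticity in $L^1\cap L^p$, Parts I and II.
arXiv:2610.30655 and arXiv:2611.10211, 2026.

\bibitem{DM}
M.~Dolce and G.~Mescolini.
Self-similar instability and forced nonuniqueness: an application to the 2D Euler equations.
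arXiv:2411.18452, 2024.

\bibitem{DR}
P.~G. Drazin and W.~H. Reid.
\emph{Hydrodynamic stability}.
Second edition, Cambridge University Press, 2004.

\bibitem{G}
K.~K. Golovkin.
Examples of the non-uniqueness and low stability of solutions of the equations of hydrodynamics.
\emph{USSR Comput. Math. Math. Phys.}, 5(4):115--132, 1965.

\bibitem{HQSZ}
T.~Y. Hou, X.~Qin, P.~Song, and W.~Zhang.
Nonuniqueness of the 2D Euler evolutions with $L^1\cap L^p$ vorticity.
arXiv:2610.40553, 2026.

\bibitem{JS}
H.~Jia and V.~\v{S}ver\'ak.
Are the incompressible 3d Navier-Stokes equations locally ill-posed in the natural energy space?
\emph{J. Funct. Anal.}, 268(12):3734--3766, 2015.

\bibitem{SS}
A.~M. Savchuk and A.~A. Shkalikov.
Sturm-Liouville operators with singular potentials.
\emph{Math. Notes}, 66(6):741--753, 1999.

\bibitem{V1}
M.~Vishik.
Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid. Part I.
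arXiv:1805.09426, 2018.

\bibitem{V2}
M.~Vishik.
Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid. Part II.
arXiv:1805.09440, 2018.

\bibitem{Y}
V.~I. Yudovich.
Non-stationary flows of an ideal incompressible fluid.
\emph{Zh. Vychisl. Mat. Mat. Fiz.}, 3:1032--1066, 1963.

\end{thebibliography}

\end{document}
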